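# Global Position Tracking with One Rotor, and Controllability with Two, for a Multirotor UAV on SE(3)

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how few rotors are needed to fly a rigid body. The rotors are fixed in the body, their thrust is nonnegative and bounded, and the dynamics on SE(3) are not linearized. We show that a single rotor of generic geometry suffices for position tracking: above a finite thrust-to-weight ratio, all three position errors can be driven to zero from every initial state. For a quadrotor with axisymmetric inertia that has lost any three rotors, the threshold ratio for hovering is exactly one, and a sharp cone condition describes the periodic trajectories that can be tracked with sufficient thrust. Exact tracking from rest forces the spin rate to grow. With weak rotational drag, the spin is bounded and the error is small. We also give a necessary and sufficient condition for a set of generic rotors, given enough thrust, to steer the vehicle between any two states. One rotor never meets this condition, and two can.

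## I. INTRODUCTION

A multirotor unmanned aerial vehicle (UAV) is a rigid frame carrying propellers with fixed axes. Each propeller pushes in one direction only, with limited thrust, and any of them can fail. A basic question is how many are needed to recover the vehicle from an arbitrary state and guide it along a commanded trajectory.

With four working rotors the problem is well understood. Lee, Leok and McClamroch [1] formulated it on SE(3) and obtained position tracking from almost every initial attitude, with rotor thrusts that may take any real value. Hybrid controllers have since made the tracking global and accommodated saturation [2], [3]. With three rotors, the position can still be controlled if the yaw angle is given up [4]–[6].

Much less is known when further rotors are lost. Mueller and D'Andrea [7], [8] found spinning "relaxed hover" solutions and stabilized them by linearization, and a vehicle with one propeller was flown in this way [9]. These works are the closest predecessors of ours. Their guarantees are local, and with one rotor the vehicle circles the commanded position. The controller of [10] has been flown after the loss of three rotors, but its analysis gives only an ultimate bound, valid while the thrust points above the horizon. We know of no global result for a single rotor.

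The controllability question is also incompletely answered. The usual test for multirotors applies to the linearization at a static hover [11], an equilibrium that a damaged quadrotor does not possess. Attitude controllability with reversible torques is classical [12], and Lynch [13] showed that two one-sided thrusters make a planar body controllable. In three dimensions, a recent study notes that a rigorous proof is lacking even for designs with three thrusters [14].

Our approach uses the spin of the vehicle as a resource. A rapidly rotating body moves quasi-periodically on a torus. When one thrust is modulated as a function on that torus, it acts on average as six independent inputs. Three of them control the position, and the other three keep the body on the torus. Modulation in step with a rotation is an established engineering idea [15]. We combine it with averaging, nested saturations [16], and the enlargement technique of geometric control [17].

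The main results are as follows. (i) One bounded, one-sided input achieves asymptotic tracking of three position outputs from every initial state. Thus the number of inputs does not limit the number of tracked outputs, as is commonly assumed (see, e.g., [1, Sec. III]). (ii) For an axisymmetric quadrotor, the conditions on thrust and on periodic commands are sharp. (iii) Global tracking persists under weak rotational drag, with bounded spin and a small residual error. (iv) Controllability of all twelve states is characterized by a sign condition on the rotor torques.

Section II gives the model, and Section III describes the forces that a spinning body can sustain. Section IV treats position tracking with one rotor, and Section V treats transfers between arbitrary states. Section VI applies the results to the quadrotor of [1]. Proofs are collected in the Appendix.

## II. MULTIROTOR DYNAMICS MODEL

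We use the model of [1], with arbitrary rotor geometry and with thrust limits. Gravity acts along $e_3$, and $g>0$ unless stated otherwise. The notation is:

| Symbol | Meaning |
|---|---|
| $m$, $J$ | mass and positive-definite inertia matrix |
| $x,v\in\mathbb R^3$ | inertial position and velocity of the center of mass |
| $R\in\mathsf{SO(3)}$ | attitude |
| $\Omega$, $\Pi=J\Omega$ | angular velocity and angular momentum in the body frame |
| $u_i\in[0,\bar u]$ | thrust of rotor $i$ |
| $n_i\in\mathsf S^2$, $b_i\in\mathbb R^3$ | its force and torque per unit thrust, in the body frame |

With $\hat\Omega z=\Omega\times z$, the equations of motion are

$$\dot x=v,\qquad m\dot v=mge_3+R\sum_i u_in_i,\tag{1}$$

$$\dot R=R\hat\Omega,\qquad \dot\Pi=\Pi\times\Omega+\sum_i u_ib_i.\tag{2}$$

A quadrotor with arm length $d>0$ and reaction torque coefficient $c>0$ has $n_i=-e_3$ and

$$b_1=(0,d,-c),\quad b_2=(-d,0,c),\quad b_3=(0,-d,-c),\quad b_4=(d,0,c).\tag{3}$$

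Let $J_1\le J_2\le J_3$ be the principal moments, and let $\Pi_1,\Pi_2,\Pi_3$ be the components of $\Pi$ in a right-handed principal frame. Define

$$\alpha_1=\sqrt{J_1^{-1}-J_2^{-1}},\qquad \alpha_3=\sqrt{J_2^{-1}-J_3^{-1}},\qquad \xi_\pm(\Pi)=\alpha_3\Pi_3\pm\alpha_1\Pi_1 .$$

Then $\xi_+\xi_-=\|\Pi\|^2/J_2-\Pi\cdot J^{-1}\Pi$, and (2) gives

$$\dot\xi_\pm=\mp\alpha_1\alpha_3\Pi_2\,\xi_\pm+\sum_i u_i\,\xi_\pm(b_i).\tag{4}$$

We call the connected components of $\{\xi_+\xi_-\ne0\}$ *wedges*. There are four if the principal moments are distinct, and two if exactly two moments coincide. Each wedge is an open convex cone containing exactly one unit eigenvector of $J$. The wedges $\mathcal W$ and $-\mathcal W$ are called *opposite*.

**Definition 1** (Regular Rotor). A rotor $(n,b)$ is *regular* if

$$n\times b\neq0,\qquad Jb\times b\neq0,\qquad \xi_+(b)\,\xi_-(b)\ne0 .$$

Unless $J$ is a multiple of the identity, regular rotors form an open set of full measure.

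## III. SPINNING MOTIONS AND SUSTAINABLE FORCES

In this section and the next there is one rotor $(n,b)$, with thrust $u$. It is regular unless stated otherwise. Let $\mathcal W$ be the wedge containing $b$, and let $a$ be the unit eigenvector of $J$ in $\mathcal W$.

For $\Pi\neq0$, write

$$L=\|\Pi\|,\qquad \gamma=\Pi/L,\qquad y=(R,\gamma),\qquad E(\gamma)=\gamma\cdot J^{-1}\gamma .$$

The free motion ($u=0$) conserves $L$, $E$ and $R\gamma$. It satisfies $\dot y=LX(y)$, where $X(y)=(R\,(J^{-1}\gamma)^\wedge,\ \gamma\times J^{-1}\gamma)$.

Put $h_a=E(a)$ and $h_b=E(b/\|b\|)$. By regularity, $h_b$ lies strictly between $h_a$ and $1/J_2$. For any $h$ strictly between $h_a$ and $1/J_2$, the *polhode*

$$C_h=\{\gamma\in\mathsf S^2\cap\mathcal W\mid E(\gamma)=h\}$$

is a closed orbit around $a$. For each $\nu\in\mathsf S^2$, the set

$$T=\{(R,\gamma)\mid\gamma\in C_h,\ R\gamma=\nu\}$$

is an invariant two-torus of $X$. During one period of $\gamma$, the body precesses about $\nu$ through an angle $\Delta(h)$.

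Write $J_h=J^{-1}-hI$. We call $h$ *admissible* if it lies strictly between $h_a$ and $h_b$, the number $\Delta(h)/2\pi$ is Diophantine, and $J_hb$ is not parallel to $n$. The average over $T$ with respect to its invariant measure is denoted by $\langle\cdot\rangle$.

Let $P_\nu$ be the orthogonal projection onto $\nu^\perp$. We measure the deviation from $T$ by

$$s(y)=\Big(P_\nu R\gamma,\ \tfrac12(E(\gamma)-h)\Big)\in\nu^\perp\times\mathbb R,\qquad q=L\,s(y).$$

The free motion conserves $q$, and $q$ is homogeneous of degree one in $\Pi$. Hence a body torque $\tau$ gives $\dot q=A(y)\tau$, where $A=\partial q/\partial\Pi$ depends only on $y$. On $T$,

$$A(y)\tau=(P_\nu R\tau,\ \tau\cdot J_h\gamma).$$

The effect of a unit thrust on $(mv,q)$ is therefore the six-dimensional vector $G(y)=(Rn,\ A(y)b)$. Define

$$\mathcal S=\{\langle pG\rangle\mid p\in C^\infty(T),\ 0<p<\bar u\},\qquad \mathcal F=\{F\in\mathbb R^3\mid(F,0)\in\mathcal S\}.$$

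The set $\mathcal F$ consists of the mean forces that the rotor can produce with no mean drift away from $T$. Let $\kappa$ be the supremum of $\|F\|/\bar u$ over all $F\in\mathcal F$ and all admissible $h$. This number depends only on $J$, $n$ and $b$.

**Proposition 1** (Sustainable Forces). *Almost every $h$ between $h_a$ and $h_b$ is admissible. For admissible $h$, the sets $\mathcal S$ and $\mathcal F$ are nonempty, open and convex, and there is a smooth function $p:\mathcal S\times T\to(0,\bar u)$ such that*

$$\langle p(W,\cdot)\,G\rangle=W\qquad\text{for all }W\in\mathcal S.\tag{5}$$

*Moreover, $0<\kappa\le1$ and $\kappa\ge|n\cdot a|$. If $\kappa\bar u>mg$, then $-mge_3\in\mathcal F$ for some $\nu$ and some admissible $h$.*

*Proof:* See Appendix B.

## IV. POSITION CONTROLLED FLIGHT MODE WITH ONE ROTOR

Let $x_d(t)$ be a $C^2$ position command, and put

$$e_x=x-x_d,\qquad e_v=v-\dot x_d,\qquad F_d=m(\ddot x_d-ge_3).$$

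Fix $\nu$ and an admissible $h$. We assume that, for a compact set $K\subset\mathcal F$ and a constant $B$,

$$F_d(t)\in K\ \text{ for all }t,\qquad F_d\text{ is Lipschitz with constant }B.\tag{6}$$

Extend $p$ to a small tubular neighborhood $\mathcal N$ of $T$ by composing with the projection onto $T$. With $\sigma(z)=z/\sqrt{1+\|z\|^2}$, the tracking law is

$$u=p(W,y),\qquad W=\Big(F_d-\epsilon\,\sigma\big(e_v+\mu\sigma(e_x)\big),\ -\epsilon\,\sigma(q)\Big).\tag{7}$$

It is engaged in the *capture set*

$$\mathcal C=\{(R,\Pi)\mid y\in\mathcal N,\ \|s(y)\|<\eta_0,\ L>1/\eta_0\},$$

which places no restriction on position or velocity. The positive constants $\epsilon,\mu,\eta_0$ are chosen in Appendix C.

The complete controller has two stages. It first applies a finite on–off thrust sequence that brings $(R,\Pi)$ into $\mathcal C$. This sequence is selected according to $(R(0),\Pi(0))$, and finitely many sequences suffice for any bounded set of initial angular velocities. The controller then switches permanently to (7).

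**Proposition 2** (Global Position Tracking with One Rotor). *For any regular rotor and any $K$, $B$ as above, the two-stage controller can be constructed so that, for every command satisfying (6) and every initial state, $0\le u\le\bar u$ and*

$$\|e_x(t)\|+\|e_v(t)\|=O(1/t)\qquad\text{as }t\to\infty .$$

*In particular, if $\kappa\bar u>mg$, then every fixed position, and every command with bounded jerk and sufficiently small acceleration, can be tracked from every initial state.*

*Proof:* See Appendix C.

No initial states are excluded, so the vehicle may start inverted and tumbling at any rate. Any path with bounded derivatives can be followed at a sufficiently slow pace. A velocity command $v_d$ is handled by taking $x_d=\int v_d\,dt$.

Under (7), the angular momentum grows linearly in time. The next result shows that no controller can avoid this, and that neither the thrust condition nor the condition $Jb\times b\ne0$ can be dropped.

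**Proposition 3** (Limitations of One Rotor).

*(i) Consider any rotor, regular or not. If $\bar u\le mg$ or $Jb\times b=0$, there is an initial state from which the altitude tends to $-\infty$ under every input.*

*(ii) If the rotor is regular, $\Pi(0)\in\mathcal W\cup\{0\}$, and $v$ remains bounded, then $\liminf_{t\to\infty}\|\Pi(t)\|/t>0$.*

*Proof:* See Appendix D.

Thus, when $n=\pm a$, hovering is achievable from every initial state if and only if $\bar u>mg$. The rotor only has to be able to lift the vehicle.

This case includes every rotor of a quadrotor whose inertia is axisymmetric, as it is when the mass distribution has the symmetry of the square. For such a vehicle the modulation can be written explicitly. Let $\mathcal K(e,\theta)$ be the open cone of half-angle $\theta$ about a unit vector $e$, and put $\theta_b=\arctan(d/c)$. For $F\in\mathbb R^3$, write $F_\parallel=F\cdot e$, and let $F_\perp\in e^\perp\cong\mathbb C$ be the transverse part of $F$.

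**Proposition 4** (Quadrotor with Three Failed Rotors). *Let $J=\mathrm{diag}(J_\perp,J_\perp,J_\parallel)$ with $J_\parallel\neq J_\perp$, and let any one of the rotors (3) remain.*

*(i) The vehicle can be brought to a fixed position from every initial state if and only if $\bar u>mg$.*

*(ii) Let $0<\theta<\theta_b$, and let $K\subset\mathcal K(e,\theta)$ be compact. Suppose that for all $F\in K$,*

$$\bar u>\frac{F_\parallel}{\cos\theta}\cdot\frac{1+|z|}{1-|z|}\cdot\frac{1+\beta}{1-\beta},\qquad z=\frac{F_\perp}{F_\parallel\tan\theta},\quad\beta=\frac cd\tan\theta .\tag{8}$$

*Then the conclusion of Proposition 2 holds for all commands satisfying (6) with this $K$.*

*(iii) Conversely, let $x_d$ be periodic. If $e_v\to0$ for some initial state and some bounded input $u\ge0$, then there is a unit vector $e$ such that $F_d(t)$ lies in the closure of $\mathcal K(e,\theta_b)$ for all $t$.*

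*Proof:* See Appendix E.

On a physical vehicle, drag limits the spin. To account for it, add to (2) the torque

$$-\lambda D(\gamma),\qquad\lambda=\delta L^k,\quad k\ge1,\tag{9}$$

where $D$ is smooth and $J^{-1}\gamma\cdot D(\gamma)>0$. This includes the linear law $-\delta K_d\Omega$ and the quadratic law $-\delta\|\Omega\|K_d\Omega$ of [8], for any positive-definite $K_d$.

We modify the controller in two ways. It begins by coasting with $u=0$ until $L\le1$. It also adds $\lambda\omega$ to the second component of $W$ in (7), where $\omega=\langle AD\rangle$.

**Proposition 5** (Global Tracking with Bounded Spin). *Suppose that $|n\cdot a|\,\bar u>mg$, and fix $k$, $D$ and $B$. There exist $\nu$, $h$, a compact neighborhood $K$ of $-mge_3$, and constants $\delta_0,C>0$ with the following property. For $0<\delta\le\delta_0$, every command satisfying (6), and every initial state, the modified controller keeps $0\le u\le\bar u$, keeps $\Omega$ bounded, and achieves*

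$$\limsup_{t\to\infty}\big(\|e_x\|+\|e_v\|\big)\le C\delta^{1/k}.$$

*Proof:* See Appendix C.

## V. TRANSFERS BETWEEN ARBITRARY STATES

We return to the drag-free model with any number of rotors. The vehicle is *controllable* if every state $(x,v,R,\Pi)$ can be steered exactly to every other state in finite time, with $0\le u_i\le\bar u$.

**Proposition 6** (Controllability Criterion). *Suppose that all rotors are regular.*

*(i) If two of the torques $b_i$ lie in opposite wedges, there is a constant $\kappa'>0$, depending only on $J$ and those two rotors, such that the vehicle is controllable whenever $\kappa'\bar u\ge mg$. If $g=0$, it is controllable for every $\bar u>0$.*

*(ii) Otherwise the vehicle is not controllable for any $\bar u$. There is a half-space of angular momenta from which it cannot be brought to rest.*

*Proof:* See Appendix F.

The least number of one-sided rotors for controllability is therefore two. The case $g=0$ applies to a spacecraft with body-fixed thrusters, and is a spatial counterpart of the planar result in [13].

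## VI. EXAMPLES OF ROTOR FAILURE

The vehicle of [1] has $J=\mathrm{diag}(0.0820,0.0845,0.1377)\ \mathrm{kg\,m^2}$, $d=0.315$ m, and $c=8.004\times10^{-3}$ m. The numbers below come from evaluating the preceding formulas. No simulation is used.

*Case (I): Distinct principal moments.* Here $\alpha_1d\approx0.189$ and $\alpha_3c\approx0.017$. The signs of $(\xi_+,\xi_-)$ are $(-,-)$ for rotors 1 and 3, $(-,+)$ for rotor 2, and $(+,-)$ for rotor 4. All four rotors are regular, so any one of them, if strong enough, achieves global position tracking.

Rotors 1 and 3 have $a=n$, so either can hover the vehicle from every initial state exactly when $\bar u>mg$. For rotors 2 and 4 the ratio $1/\kappa$ is finite, but we have not computed it. With enough thrust, the vehicle is controllable if and only if rotors 2 and 4 both work.

*Case (II): Axisymmetric inertia.* Now set $J_1=J_2$. Then $\theta_b\approx88.5^\circ$. With $\theta=45^\circ$, condition (8) shows that any one rotor with $\bar u>2.24\,mg$ tracks all horizontal commands with bounded jerk and acceleration at most $0.2g$.

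The wedges are now the half-spaces $\pm\Pi_3>0$. With enough thrust, the vehicle is controllable if and only if two counter-rotating rotors work.

## VII. CONCLUSIONS

For a generic rigid vehicle with bounded, one-sided thrust, one sufficiently strong rotor achieves global asymptotic position tracking. Two suitably placed rotors achieve controllability on the whole state space, and one does not.

The results have the following limits. As in [1], thrust is commanded directly, so a real rotor would have to respond at the spin frequency. The parameters are assumed known, and no ground or obstacles are present. The first-stage pulse sequences are shown to exist but are not given in closed form, and the transient may be long. The hovering threshold is proved sharp only when $n=\pm a$, and irregular rotors are not fully classified.

## APPENDIX

### A. Properties of the Rotational Motion

*a) Polhodes.* Let $h$ lie strictly between $h_a$ and $1/J_2$. Put $Q_h(z)=\pm z\cdot J_hz$, with the sign for which $Q_h(a)<0$. Then $Q_h$ is positive-definite on $a^\perp$, and $C_h$ generates one nappe of the elliptic cone $Q_h=0$. In particular, $C_h$ spans $\mathbb R^3$. The motion on $C_h$ is symmetric under the half turn about $a$. If $h$ lies strictly between $h_a$ and $h_b$, then $Q_h(b)>0$.

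*b) Tori.* The *precessions* $R\mapsto\exp(\phi\hat\nu)R$ act freely on $T$ with quotient $C_h$, and they commute with the flow $\Phi_t$ of $X$. Along this flow, the azimuth of $Ra$ about $\nu$ grows at the rate

$$\frac{h-h_a(a\cdot\gamma)^2}{1-(a\cdot\gamma)^2}.$$

This quotient is the value of $E$ at the normalized projection of $\gamma$ onto $a^\perp$, so it is at least $1/J_3$. The angle $\Delta(h)$ is its integral over the period $t_h$ of $C_h$.

Both $t_h$ and $\Delta(h)$ are analytic in $h$. As $h\to1/J_2$, the polhode passes arbitrarily close to two antipodal equilibria, so $t_h\to\infty$. Hence $\Delta(h)\to\infty$, and $\Delta$ is not constant.

Fix $y_0\in T$ and parametrize $T$ by

$$(\psi,\phi)\mapsto\exp\big((\phi-\psi\Delta/2\pi)\hat\nu\big)\,\Phi_{t_h\psi/2\pi}(y_0).$$

In these angles $X$ is the constant field $(2\pi,\Delta)/t_h$, and the invariant measure is uniform. If $\Delta/2\pi$ is Diophantine, every orbit is dense in $T$. Fourier series then show that $X\chi=H$ has a smooth solution $\chi$ for every smooth $H$ with $\langle H\rangle=0$. The solution depends smoothly on any parameters in $H$.

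*c) Growth of the spin.* Consider one regular rotor, and put $\ell=\sqrt{|\xi_+\xi_-|}$ on $\mathcal W$. The free motion conserves $\ell$. On $\mathcal W$, the functions $|\xi_\pm|$ are positive linear forms, so the arithmetic–geometric mean inequality gives

$$b\cdot\nabla\ell=\frac{|\xi_+(b)||\xi_-|+|\xi_-(b)||\xi_+|}{2\ell}\ge\ell(b)>0.\tag{10}$$

### B. Proof of Proposition 1

*a) Admissible levels.* Since $\Delta$ is analytic and nonconstant, $\Delta(h)/2\pi$ is Diophantine for almost every $h$. Since $b$ and $J^{-1}b$ are independent, $J_hb$ is parallel to $n$ for at most one $h$.

*b) Independence of the six components of $G$.* Put $\varphi(\gamma)=b\cdot J_h\gamma$. Suppose that

$$\zeta_1\cdot Rn+\zeta_2\cdot Rb+\zeta_3\varphi=0\quad\text{on }T,\qquad\zeta_2\perp\nu .$$

Averaging over precessions gives $\big((\zeta_1\cdot\nu)n+\zeta_3J_hb\big)\cdot\gamma=0$ on $C_h$. Since $C_h$ spans $\mathbb R^3$ and $h$ is admissible, $\zeta_1\cdot\nu=\zeta_3=0$.

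Identify $\nu^\perp$ with $\mathbb C$, and put $z_n=P_\nu Rn$ and $z_b=P_\nu Rb$. A precession multiplies both by $e^{i\phi}$, so $\bar\zeta_1z_n+\bar\zeta_2z_b=0$ on $T$. The function $z_b$ is not identically zero, so $\zeta_1=0$ implies $\zeta_2=0$.

Suppose that $\zeta_1\ne0$. Then $z_n=\zeta z_b$ for a constant $\zeta\in\mathbb C$. The vector $n'=n-(\mathrm{Re}\,\zeta)b$ is nonzero, and $P_\nu Rn'$ is orthogonal to $z_b$. Thus the quadratic form

$$z\mapsto(n'\cdot b)\|z\|^2-(n'\cdot z)(b\cdot z)$$

vanishes on $C_h$, and so it is a multiple of $Q_h$. It also vanishes at $z=b$, where $Q_h>0$. Hence it is identically zero. Taking $z\perp b$ gives $n'\cdot b=0$, and then $(n'\cdot z)(b\cdot z)\equiv0$, which is impossible.

Therefore the Gram matrix $\Gamma=\langle GG^T\rangle$ is invertible.

*c) Openness and the function $p$.* The set $\mathcal S$ is convex by its definition. If $W_0=\langle p_0G\rangle\in\mathcal S$, then for $W$ near $W_0$ the function

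$$p_0+G\cdot\Gamma^{-1}(W-W_0)$$

takes values in $(0,\bar u)$ and produces the average $W$. So $\mathcal S$ is open. A partition of unity in $W$ combines these local choices into a function satisfying (5).

*d) Nonemptiness of $\mathcal F$.* Since $Q_h(b)>0$, the $Q_h$-orthogonal complement of $b$ meets the interior of the convex cone generated by $C_h$. The nonzero linear form $\varphi$ vanishes on this complement, so it takes both signs on $C_h$.

Hence there is a smooth function $p_0(\gamma)$ with values in $(0,\bar u)$ such that $\langle p_0\varphi\rangle=0$. Averaging over precessions gives $\langle p_0P_\nu Rb\rangle=0$. Thus $\mathcal F$ is nonempty. It is open and convex because $\mathcal S$ is, and so $\kappa>0$. Also $\kappa\le1$, since $\|Rn\|=1$.

Rotating $\nu$ rotates $\mathcal F$, and $\mathcal F$ is closed under multiplication by numbers in $(0,1]$. This proves the assertion about $-mge_3$.

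*e) Small polhodes.* Let $\vartheta=|h-h_a|^{1/2}\to0$. On $C_h$ we have $\gamma-a=O(\vartheta)$ and $J_h\gamma=O(\vartheta)$. The half-turn symmetry gives $\langle\gamma\rangle\parallel a$, and hence

$$\langle J_h\gamma\rangle=O(\vartheta^2).\tag{11}$$

The scaled motion $(\gamma-a)/\vartheta$ converges to a harmonic motion on an ellipse in $a^\perp$, and $J_{h_a}b$ is a nonzero vector in $a^\perp$. So $\langle\varphi^2\rangle/\vartheta^2$ has a positive limit.

Let $0<f<|n\cdot a|\bar u$ and $\nu=-\mathrm{sgn}(n\cdot a)e_3$. Given $\rho=O(\vartheta^2)$, we seek a profile $p_0+p_1\varphi/\vartheta$, with constants $p_0,p_1$, such that

$$\langle(p_0+p_1\varphi/\vartheta)\,n\cdot\gamma\rangle=\mathrm{sgn}(n\cdot a)f,\qquad\langle(p_0+p_1\varphi/\vartheta)\,\varphi/\vartheta\rangle=\rho/\vartheta .$$

By (11), the matrix of this linear system has off-diagonal entries $O(\vartheta)$. Its diagonal entries tend to $n\cdot a$ and to a positive number. Hence $p_0\to f/|n\cdot a|$ and $p_1\to0$, so the profile eventually takes values in $(0,\bar u)$.

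The profile depends only on $\gamma$, so the components in $\nu^\perp$ average to zero. Thus, for each fixed $C_0$ and all sufficiently small admissible $\vartheta$,

$$\big(-fe_3,\ (0,\rho)\big)\in\mathcal S\qquad\text{whenever }|\rho|\le C_0\vartheta^2 .\tag{12}$$

Taking $\rho=0$ gives $\kappa\ge|n\cdot a|$. ∎

### C. Proof of Propositions 2 and 5

We prove the two results together. For Proposition 2, set $\delta=\lambda=\bar\lambda=0$ throughout and omit paragraph b). We first show that the tracking law works from $\mathcal C$, and then that $\mathcal C$ can always be reached.

*a) A saturated double integrator.* This is the nested saturation argument of [16]. The map $\sigma$ satisfies $\|\sigma\|<1$ and $\|\sigma'(z)\|\le(1+\|z\|^2)^{-1/2}$.

Suppose that $\dot z=-k_0\sigma(z)+\rho$ with $\|\rho\|\le\theta k_0$ and $0<\theta\le\frac12$. Then $\frac{d}{dt}\|z\|\le-(\sqrt2-1)\theta k_0$ whenever $\|z\|\ge2\theta$. Consequently,

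$$\|z(t)\|\le\max\{\|z(t_0)\|,2\theta\}\ \text{ for }t\ge t_0,\qquad\|z(t)\|\le2\theta\ \text{ eventually}.\tag{13}$$

Now let $k_v>0$ and $\mu=\min\{1,k_v\}/50$, and consider

$$\dot e=z+\rho_0,\qquad\dot z=-k_v\sigma(z+\mu\sigma(e))+\rho_1,\qquad\|\rho_0\|+\|\rho_1\|\le\mu^2.\tag{14}$$

Put $r=z+\mu\sigma(e)$, so that $\dot r=-k_v\sigma(r)+\rho_1+\mu\sigma'(e)(z+\rho_0)$. We apply (13) three times.

1. Since $\|\dot z+k_v\sigma(z)\|\le2\mu k_v$, eventually $\|z\|\le4\mu$.
2. Then $\|\dot r+k_v\sigma(r)\|\le5\mu^2\le k_v\mu/10$, so eventually $\|r\|\le\mu/5$.
3. Then $\|\dot e+\mu\sigma(e)\|=\|r+\rho_0\|\le\mu/4$, so eventually $\|e\|\le\frac12$.

From that time on,

$$\tfrac{d}{dt}\|e\|\le-\tfrac\mu2\|e\|+\|r\|+\|\rho_0\|,$$

$$\tfrac{d}{dt}\|r\|\le-\big(\tfrac{k_v}2-\mu\big)\|r\|+\mu^2\|e\|+\mu\|\rho_0\|+\|\rho_1\|.$$

Therefore $\mathcal V=\|r\|+4\mu\|e\|$ eventually satisfies

$$\dot{\mathcal V}\le-\tfrac\mu4\mathcal V+\|\rho_0\|+\|\rho_1\|.\tag{15}$$

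*b) Choice of the torus under drag.* The kinetic energy has derivative $LJ^{-1}\gamma\cdot(ub-\lambda D)$. This is negative whenever $\lambda$ exceeds a constant $\lambda_1$ that is independent of $\delta$ and $h$. So if $\lambda\le\lambda_1$ at some time, then afterwards

$$\lambda\le\bar\lambda:=(J_3/J_1)^{k/2}\lambda_1.$$

The same formula shows that $L\to0$ during coasting.

Averaging over precessions gives $\omega=(0,\langle D(\gamma)\cdot J_h\gamma\rangle)$. By (11) and the estimate $D(\gamma)-D(a)=O(\vartheta)$, we have $\omega=O(\vartheta^2)$. By (12) with $f=mg$, we can fix $\nu$ and $h$ so that $(-mge_3,\lambda\omega)\in\mathcal S$ for $0\le\lambda\le\bar\lambda$. Since $\mathcal S$ is open, the same holds with $-mge_3$ replaced by any point of a compact neighborhood $K$.

*c) Error dynamics.* Choose $\epsilon>0$ so that the closed $2\epsilon$-neighborhood of

$$\{(F,\lambda\omega)\mid F\in K,\ 0\le\lambda\le\bar\lambda\}$$

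lies in $\mathcal S$. Then $W$ stays in a compact subset of $\mathcal S$, and $u_0\le u<\bar u$ for some $u_0>0$. Put $k_v=\epsilon/m$, and take $\mu$ as in a).

The map $s$ is a submersion along $T$. We may therefore choose the open neighborhood $\mathcal N$ so that, on its closure,

$$\gamma\in\mathcal W,\qquad\mathrm{dist}(y,T)\le C_1\|s(y)\|,\qquad L/C_1\le\ell\le C_1L,$$

for some $C_1\ge1$. In what follows, $y\in\mathcal N$, $L\ge1$ and $\lambda\le\bar\lambda$. The constants in $O(\cdot)$ are independent of the state and of $\delta$.

Let $w=\big(-\epsilon\sigma(e_v+\mu\sigma(e_x)),\ -\epsilon\sigma(q)\big)$, so that $W=(F_d,\lambda\omega)+w$. Then

$$\frac{d}{dt}(me_v,q)=w+H(W,\lambda,y),\qquad H=p(W,y)G(y)-W-\lambda\,(0,\ AD-\omega).\tag{16}$$

By (5), $H$ has zero mean on $T$ for each fixed $(W,\lambda)$.

*d) Averaging.* Solve $X\chi=H$ on $T$ as in Appendix A, and extend $\chi(W,\lambda,y)$ smoothly in $y$. Then $X\chi=H+O(\|s\|)$ on $\mathcal N$. Along solutions,

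$$\dot y=LX+O(1/L),\qquad\dot L=O(1),\qquad\dot\lambda=k\lambda\dot L/L=O(1).$$

We also have $\dot W=O(1)$ almost everywhere. Indeed, $\dot F_d$, $\dot e_v$ and $\dot q$ are bounded, and the only other term is $\epsilon\mu\,\sigma'(e_v+\mu\sigma(e_x))\,\sigma'(e_x)e_v$. This is bounded because of the decay of $\sigma'$. It follows that

$$\frac d{dt}\Big(\frac{\chi}{L}\Big)=H+O(\|s\|+1/L).$$

Define $(mz,\tilde q)=(me_v,q)-\chi/L$. Since $\sigma$ is Lipschitz, (16) becomes

$$\dot e_x=z+\rho_0,\qquad\dot z=-k_v\sigma(z+\mu\sigma(e_x))+\rho_1,\qquad\dot{\tilde q}=-\epsilon\sigma(\tilde q)+\rho_2,\tag{17}$$

where, for a constant $C_2$,

$$\|\rho_0\|+\|\rho_1\|+\|\rho_2\|+\|q-\tilde q\|+\|e_v-z\|\le C_2(\|s\|+1/L).\tag{18}$$

*e) Invariance.* Choose $\eta\in(0,1)$ smaller than the minimum of $\|s\|$ on $\partial\mathcal N$, and such that $2C_2\eta\le\min\{\mu^2,\epsilon/2\}$. Put $\eta_0=\eta/(4C_1^2)$ and

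$$\mathcal D=\{(R,\Pi)\mid y\in\mathcal N,\ \|s\|<\eta,\ L>1/\eta\}.$$

By (10), there are positive constants $c_0,c_1$ such that in $\mathcal D$,

$$\dot\ell\ge c_0-c_1\delta\ell^k.\tag{19}$$

Let the solution lie in $\mathcal C$ at time $t_0$. If $\delta>0$, assume also that

$$\lambda(t_0)\le\lambda_1,\qquad c_1\delta\,\ell(t_0)^k\le c_0.\tag{20}$$

While the solution remains in $\mathcal D$, (19) gives $\ell(t)\ge\ell(t_0)$. Hence $L(t)\ge L(t_0)/C_1^2>4/\eta$.

Apply (13) to $\tilde q$ with $\theta=\frac12$, and use $\|q-\tilde q\|\le1$. This gives $\|q(t)\|\le\|q(t_0)\|+2$. Therefore

$$\|s(y(t))\|\le C_1^2\Big(\|s(y(t_0))\|+\frac2{L(t_0)}\Big)\le\frac{3\eta}4 .$$

So the solution never reaches the boundary of $\mathcal D$. It exists for all time because $\dot L$ and $\dot v$ are bounded.

*f) Convergence.* By (13), eventually $\|\tilde q\|\le1$. Then $\|s\|\le2/L$, and every term in (18) is $O(1/L)$. The first two equations of (17) have the form (14), so eventually

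$$\dot{\mathcal V}\le-\tfrac\mu4\mathcal V+O(1/L),\qquad\|e_x\|+\|e_v\|=O(\mathcal V+1/L).$$

If $\delta=0$, then $L$ grows at least linearly by (19), and the errors are $O(1/t)$.

If $\delta>0$, then (19) gives $\liminf\ell\ge(c_0/(c_1\delta))^{1/k}$, so the limit superior of the errors is at most $C\delta^{1/k}$. In this case $\Omega$ is bounded because $\lambda\le\bar\lambda$.

*g) Impulses.* Consider (2) without drag. Let $f$ be its drift field and $g_b=(0,b)$ its control field. For a rotational state $Z=(R,\Pi)$, let $\mathcal R(Z)$ be the closure of the set reachable from $Z$ by finite on–off sequences. By continuous dependence, $Z'\in\mathcal R(Z)$ implies $\mathcal R(Z')\subset\mathcal R(Z)$.

We claim that $\mathcal R(Z)$ is invariant under two kinds of *moves*:

- free motion, forward or backward in time;
- impulses $(R,\Pi)\mapsto(R,\Pi+rb)$ with $r\ge0$.

Let $Z'\in\mathcal R(Z)$. If $\xi_+\xi_-\ne0$ at $Z'$, then $\Pi$ is periodic under the free motion, and each period multiplies $R$ by a fixed rotation. Powers of that rotation return arbitrarily close to $I$. So $e^{t_jf}Z'\to Z'$ for some $t_j\to\infty$, and $e^{-tf}Z'\in\mathcal R(Z')$.

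If $\xi_+\xi_-=0$ at $Z'$, then by (4) an arbitrarily short pulse makes $\xi_+\xi_-\ne0$. The same conclusion follows by taking a limit.

Impulses are obtained from the product formula

$$e^{rg_b}=\lim_{j\to\infty}\big(e^{-\frac{r}{j\bar u}f}\,e^{\frac r{j\bar u}(f+\bar ug_b)}\big)^j.$$

This proves the claim, which is an instance of the enlargement technique in [17].

*h) Capture.* Fix $Z$. Let $Y$ be the set of limits of $(R_j,\Pi_j/L_j)$, where $(R_j,\Pi_j)\in\mathcal R(Z)$ and $L_j=\|\Pi_j\|\to\infty$. The set $Y$ is closed. Put $\gamma_b=b/\|b\|$. Large impulses show that $Y$ contains a point $(R,\gamma_b)$.

By g), $Y$ is invariant under each of the following maps:

- the flow $\Phi_t$, obtained by free motion for time $t/L_j$;
- $(R,\gamma)\mapsto(R,\gamma_b)$, obtained by impulses $L_j^2b$;
- $(R,\gamma)\mapsto\big(R,(\gamma+r\gamma_b)/\|\gamma+r\gamma_b\|\big)$, for $r\ge0$ and $\gamma+r\gamma_b\ne0$, obtained by impulses $rL_j\gamma_b$.

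Write $\Phi_t(I,\gamma_b)=(U(t),\gamma(t))$. The set $\{R\mid(R,\gamma_b)\in Y\}$ is closed and invariant under right multiplication by every $U(t)$. The closed semigroup generated by the $U(t)$ is a closed connected subgroup of $\mathsf{SO(3)}$.

If this subgroup were proper, all $U(t)$ would be rotations about one axis. Then $J^{-1}\gamma(t)$ would have a fixed direction, so $\gamma(t)$ would be constant. This contradicts $Jb\times b\ne0$. Hence $(R,\gamma_b)\in Y$ for every $R$, and by flow invariance $\mathsf{SO(3)}\times C_{h_b}\subset Y$.

Let $\gamma_b^\dagger\in C_{h_b}$ be the image of $\gamma_b$ under the half turn about $a$. As $r$ increases from 0 to 1, the direction of $\gamma_b^\dagger+r\gamma_b$ moves within $\mathcal W$ from $C_{h_b}$ to $a$. It therefore crosses $C_h$. Flowing once more gives $\mathsf{SO(3)}\times C_h\subset Y$, and in particular $T\subset Y$.

Thus $\mathcal R(Z)$ meets the open set $\mathcal C$, and some finite on–off sequence steers $Z$ into $\mathcal C$.

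*i) The complete controller.* Each such sequence also works on a neighborhood of $Z$. Choose a locally finite cover of $\mathsf{SO(3)}\times\mathbb R^3$ by compact sets, each contained in one of these neighborhoods. The first stage applies the sequence assigned to the first set that contains the initial rotational state. Together with e) and f), this proves the first assertion of Proposition 2. The second follows from Proposition 1.

Under drag, coasting reaches $\{L\le1\}$ in finite time, and only finitely many of the compact sets meet this region. For all sufficiently small $\delta$, their sequences still end in $\mathcal C$, with $L$ bounded independently of $\delta$. So (20) holds after decreasing $\delta_0$ if necessary. This proves Proposition 5. ∎

### D. Proof of Proposition 3

(i) If $\bar u\le mg$, then $e_3\cdot\dot v\ge0$, so an initial downward velocity never decreases.

If $Jb\times b=0$, choose a unit eigenvector $e$ of $J$ with $b\in\mathbb Re$ and $e\cdot n\ge0$. Start from $\Pi=0$ and $Re=e_3$. Then $\Pi\in\mathbb Re$ and $Re=e_3$ for all time. Hence $e_3\cdot Rn\ge0$, and $e_3\cdot\dot v\ge g$.

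(ii) Since $v$ is bounded, (1) gives $\int_0^tu\ge mgt-O(1)$. By (4), $\Pi$ lies in $\mathcal W$ as soon as this integral is positive, and it stays there. By (10), $\ell\ge\ell(b)\,mgt-O(1)$. Finally, $\ell$ is at most a constant multiple of $\|\Pi\|$. ∎

### E. Proof of Proposition 4

The rotor is regular, with $n=\pm a$ and $b=ca+b_\perp$, where $b_\perp\perp a$ and $\|b_\perp\|=d$. Part (i) follows from Propositions 1–3.

*a) An explicit modulation.* The polhodes are the circles $a\cdot\gamma=\cos\theta$, and almost every $\theta\in(0,\theta_b)$ is admissible. The hypotheses of (ii) are open in $\theta$, so we may assume that $\theta$ is admissible. Take $\nu=(n\cdot a)e$.

On $T$, let $\psi$ be the azimuth of $\gamma$ about $a$, measured from $b_\perp$. Let $\phi$ be the azimuth of $Rn$ about $e$. These angles are coordinates on $T$, and both rotate uniformly. The vector $Rn$ has component $\cos\theta$ along $e$ and transverse part $\sin\theta\,e^{i\phi}$.

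For $|z|<1$, the Poisson kernel $\mathcal P_z(\phi)=(1-|z|^2)/|e^{i\phi}-z|^2$ has mean 1 and maximum $(1+|z|)/(1-|z|)$. The mean of $e^{i\phi}\mathcal P_z(\phi)$ is $z$. With $z$ and $\beta$ as in (8), define

$$p_F=\frac{F_\parallel}{\cos\theta}\,\mathcal P_z(\phi)\,\mathcal P_\beta(\psi).$$

Then $0<p_F<\bar u$ by (8), and $\langle p_FRn\rangle=F$.

For fixed $\phi$, the vector $Ra$ is fixed. The mean of $\mathcal P_\beta(\psi)Rb$ over $\psi$ is

$$cRa+d\beta\,\frac{\nu-\cos\theta\,Ra}{\sin\theta}=\frac{c}{\cos\theta}\,\nu .$$

So $\langle p_FP_\nu Rb\rangle=0$. Also,

$$b\cdot J_h\gamma=(J_\perp^{-1}-J_\parallel^{-1})\sin\theta\cos\theta\,(d\cos\theta\cos\psi-c\sin\theta).$$

Its mean against $\mathcal P_\beta(\psi)$ vanishes, because $d\beta\cos\theta=c\sin\theta$. Hence $K\subset\mathcal F$, and (ii) follows from Proposition 2.

*b) Necessity of the cone.* Put $I(t)=\int_0^tu$. The velocity is bounded, so $I(t)\to\infty$. Equation (2) gives

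$$a\cdot\Pi(t)=a\cdot\Pi(0)+cI(t),\qquad\|a\times\Pi(t)\|\le\|a\times\Pi(0)\|+dI(t).$$

Thus $L\to\infty$ and $\liminf a\cdot\gamma\ge\cos\theta_b$. Also $\|\frac{d}{dt}R\gamma\|\le u\|b\|/L\to0$.

Choose multiples $t_j\to\infty$ of the period of $x_d$ such that $(n\cdot a)R(t_j)\gamma(t_j)$ converges to a unit vector $e$. Fix $\theta\in(\theta_b,\pi/2)$ and $0\le t'<t''$. For large $j$, the vector $Rn$ lies in the convex cone $\mathcal K(e,\theta)$ throughout $[t_j+t',t_j+t'']$. Since $e_v\to0$,

$$\int_{t'}^{t''}F_d\,dt=\lim_{j\to\infty}\int_{t_j+t'}^{t_j+t''}uRn\,dt\in\overline{\mathcal K(e,\theta)}.$$

Divide by $t''-t'$, and let $t''\to t'$ and $\theta\to\theta_b$. This proves (iii). ∎

### F. Proof of Proposition 6

*a) Necessity.* Suppose that no two torques lie in opposite wedges. Then one of the forms $\xi\in\{\pm\xi_+,\pm\xi_-\}$ is positive on every $b_i$. By (4), the half-space $\{\xi>0\}$ is forward invariant, and it does not contain $\Pi=0$. This proves (ii).

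For (i), let $(n,b)$ and $(n',b')$ be rotors with $b\in\mathcal W$ and $b'\in-\mathcal W$. Rescaling time replaces $(\bar u,g)$ by $(1,g/\bar u)$, so we take $\bar u=1$.

*b) Accessibility.* We use the theorem of Sussmann and Jurdjevic [18]. For an analytic control-affine system, consider the ideal generated by the control fields in the Lie algebra of the system. If this ideal has full rank at a point, then the set reachable from that point at any given positive time has nonempty interior. The same holds for the time-reversed system.

Take $g=0$, use only the first rotor, and put $P=mR^Tv$. Then

$$\dot x=RP/m,\qquad\dot R=R\hat\Omega,\qquad\dot P=P\times\Omega+un,\qquad\dot\Pi=\Pi\times\Omega+ub.$$

Let $\mathcal E$ be the smallest subspace of $(P,\Pi)$-space that contains $(n,b)$ and is closed under the symmetric bilinear map associated with

$$(P,\Pi)\mapsto(P\times J^{-1}\Pi,\ \Pi\times J^{-1}\Pi).$$

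This bilinear map is, up to a factor, the double bracket of two constant fields with the drift; it is the symmetric product of [19]. So the constant fields in $\mathcal E$ belong to the ideal. Moreover, $\mathcal E$ is invariant under the free motion.

The projection of $\mathcal E$ to the $\Pi$ factor contains $C_{h_b}$, so it is onto. Consequently, $\{P\mid(P,0)\in\mathcal E\}$ is closed under cross products with all vectors. It is therefore $\{0\}$ or $\mathbb R^3$.

In the first case, $\mathcal E=\{(\Lambda\Pi,\Pi)\}$ for a matrix $\Lambda$ with $\Lambda b=n$. The free motion conserves $RP$, so $R\Lambda\gamma$ is constant on a torus $T$ with admissible $h$. Invariance under precessions gives $\Lambda\gamma\parallel\gamma$ for all $\gamma\in C_h$. Finitely many proper subspaces cannot cover $C_h$, so $\Lambda$ is scalar. This contradicts $n\times b\ne0$.

Hence $\mathcal E=\mathbb R^6$. Brackets of these constant fields with the drift supply the six configuration directions. The ideal therefore has full rank everywhere, and the same is true for the rotational subsystem (2).

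*c) Controllability of the rotational motion.* The moves of Appendix C(g) are now available with both $b$ and $b'$. Any rotational state can be taken to $\Pi=0$ by the following moves.

1. A large impulse along $b$ puts $\Pi$ in $\mathcal W$.
2. Unless $\gamma=a$ already, free motion takes $\Pi$ into the plane of $a$ and $b$, on the side of $a$ opposite to $b$. An impulse along $b$ then gives $\gamma=a$.
3. The ray $La+rb'$, $r\ge0$, leaves $\mathcal W$ at a nonzero point, where $E=1/J_2$. Before that, its direction crosses the polhode through $-b'/\|b'\|$. Apply the impulse that ends at this crossing.
4. Free motion gives $\gamma=-b'/\|b'\|$, and a last impulse along $b'$ gives $\Pi=0$.

Reversing time and the sign of $\Pi$ turns moves into moves. So every rotational state is also obtained by moves from some state with $\Pi=0$.

The set $\mathcal G=\{Q\mid(Q,0)\in\mathcal R(I,0)\}$ is a closed subsemigroup of $\mathsf{SO(3)}$, by invariance under left rotations. Hence it is a subgroup.

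From $(I,0)$, an impulse and a free motion lead to a state $(R_1,\gamma_b^\dagger)$ with $L=1$. As in Appendix C(h), a further impulse reaches any admissible polhode $C_h$, at a state $(R_1,\Pi^h)$. The axes $\nu_h=R_1\Pi^h/\|\Pi^h\|$ are nonparallel for different $h$.

The four moves above take $(R_1,\Pi^h)$ to some $(Q_h,0)$. Since free orbits are dense in the torus, $(\exp(\phi\hat\nu_h)R_1,\Pi^h)\in\mathcal R(I,0)$ for every $\phi$. Hence $\exp(\phi\hat\nu_h)Q_h\in\mathcal G$. So $\mathcal G$ contains all rotations about two nonparallel axes, and $\mathcal G=\mathsf{SO(3)}$.

It follows that $\mathcal R(Z)$ is the whole rotational state space for every $Z$. By b), the set of states that can be steered to a given target has nonempty interior. The reachable set of $Z$ meets this interior. Thus (2) is exactly controllable.

*d) Loops.* A *loop* is an input that takes $(R,\Pi)=(I,0)$ back to itself. Its *increment* $(\Delta x,\Delta v)$ is the final value of $(x,v)$ when $g=0$ and the vehicle starts from $x=v=0$.

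By b), the set reachable from $(0,0,I,0)$ at time 1 contains an open set of pairs $(x,v)$ with one common rotational state. By c), a fixed input returns that rotational state to $(I,0)$. This input acts on $(x,v)$ by an invertible affine map. So there are loops of a common duration $t_1$ whose increments fill a ball about a point $(\bar x,\bar v)$ with $\bar v\neq0$.

Suppose that $0<g\le\|\bar v\|/t_1$. This condition defines $\kappa'=m\|\bar v\|/t_1$, which is independent of $m$. Extend the loops by coasting to the duration $t_2=\|\bar v\|/g$. Choose $R_*$ with $R_*\bar v=-gt_2e_3$. Applied from $(R_*,0)$ under gravity, the loops realize the maps

$$(x,v)\mapsto(x+t_2v+x_*+\zeta_1,\ v+\zeta_2),\tag{21}$$

where $x_*$ is fixed and $(\zeta_1,\zeta_2)$ is arbitrary in a ball about zero.

If $g=0$, perform $j$ loops, turn to a rest attitude that reverses $\bar v$, perform $j$ more loops, and turn back. The resulting increments form an open set. Their velocity components fill a ball whose center is independent of $j$ and whose radius is proportional to $j$. For large $j$ this ball contains zero, and we again obtain (21), with $R_*=I$.

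*e) Conclusion.* In the variable $v+x_*/t_2$, system (21) is a discrete double integrator. Take $\zeta_1=0$, and let $\zeta_2$ be constant on each of two consecutive blocks of $j$ steps. For any prescribed initial and final points, the resulting linear equations have a solution of size $O(1/j)$. So for large $j$, the loops steer any $(x,v)$ to any other.

Given initial and target states, first steer the rotational state to $(R_*,0)$. Choose also an input that steers $(R_*,0)$ to the target rotational state. This last input acts on $(x,v)$ by an invertible affine map. Use loops to reach the preimage of the target $(x,v)$ under that map, and then apply the input. ∎

## REFERENCES

[1] T. Lee, M. Leok, and N. H. McClamroch, "Control of complex maneuvers for a quadrotor UAV using geometric methods on SE(3)," arXiv:1003.2005, 2010.

[2] P. Casau, C. G. Mayhew, R. G. Sanfelice, and C. Silvestre, "Robust global exponential stabilization on the $n$-dimensional sphere with applications to trajectory tracking for quadrotors," arXiv:1910.02026, 2019.

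[3] L. Martins, C. Cardeira, and P. Oliveira, "Robust global position and heading tracking on SE(3) via saturated hybrid feedback," arXiv:2603.18069, 2026.

[4] A. Lanzon, A. Freddi, and S. Longhi, "Flight control of a quadrotor vehicle subsequent to a rotor failure," *J. Guidance, Control, and Dynamics*, vol. 37, 2014.

[5] A. Simha, S. Vadgama, and S. Raha, "A geometric approach to rotor failure tolerant trajectory tracking control design for a quadrotor," arXiv:1704.00327, 2017.

[6] M. Al Lawati and A. Akhtar, "Quasi-static fault-tolerant feedback control of a quadrotor under rotor failure with provable safety guarantees," arXiv:2609.23918, 2026.

[7] M. W. Mueller and R. D'Andrea, "Stability and control of a quadrocopter despite the complete loss of one, two, or three propellers," in *Proc. IEEE ICRA*, 2014.

[8] M. W. Mueller and R. D'Andrea, "Relaxed hover solutions for multicopters: Application to algorithmic redundancy and novel vehicles," *Int. J. Robotics Research*, vol. 35, 2016.

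[9] W. Zhang, M. W. Mueller, and R. D'Andrea, "A controllable flying vehicle with a single moving part," in *Proc. IEEE ICRA*, 2016.

[10] C. Ke, K.-Y. Cai, and Q. Quan, "Uniform passive fault-tolerant control of a quadcopter with one, two, or three rotor failure," *IEEE Trans. Robotics*, vol. 39, 2023; arXiv:2211.12972.

[11] G.-X. Du, Q. Quan, B. Yang, and K.-Y. Cai, "Controllability analysis for multirotor helicopter rotor degradation and failure," arXiv:1403.5986, 2014.

[12] P. E. Crouch, "Spacecraft attitude control and stabilization: Applications of geometric control theory to rigid body models," *IEEE Trans. Automatic Control*, vol. 29, 1984.

[13] K. M. Lynch, "Controllability of a planar body with unilateral thrusters," *IEEE Trans. Automatic Control*, vol. 44, 1999.

[14] Y. Yoshimura and H. Kojima, "Optimization of fault-tolerant thruster configurations for satellite control," arXiv:2609.27839, 2026.

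[15] J. Paulos and M. Yim, "An underactuated propeller for attitude control in micro air vehicles," in *Proc. IEEE/RSJ IROS*, 2013.

[16] A. R. Teel, "Global stabilization and restricted tracking for multiple integrators with bounded controls," *Systems & Control Letters*, vol. 18, 1992.

[17] V. Jurdjevic, *Geometric Control Theory*. Cambridge University Press, 1997.

[18] H. J. Sussmann and V. Jurdjevic, "Controllability of nonlinear systems," *J. Differential Equations*, vol. 12, 1972.

[19] A. D. Lewis and R. M. Murray, "Configuration controllability of simple mechanical control systems," *SIAM J. Control and Optimization*, vol. 35, 1997.
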